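\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Harmonic maps into spheres in every homotopy class\\ for $C^0$-generic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the harmonic map system
$$-\Delta_gu=|du|_g^2\,u,\qquad u:M\to\Sp^k,$$
on an arbitrary closed manifold of dimension $n\ge3$. We prove that each homotopy class contains any prescribed number of smooth solutions, for a set of smooth metrics $g$ which is open and dense in the $C^0$ topology. If $k=2$ this set is dense in $C^{0,\alpha}$ for all $\alpha<1$, and on oriented three-manifolds it is dense in $C^1$.
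\end{abstract}

\section{Introduction}

This paper is devoted to the system
\begin{equation}\label{hm}
-\Delta_gu=|du|_g^2\,u,\qquad u:M\to\Sp^k\subset\R^{k+1},
\end{equation}
where $(M,g)$ is a closed connected Riemannian manifold of dimension $n$ and $k\ge2$. Its solutions are the harmonic maps into the round sphere, namely the critical points of the energy $\frac12\int_M|du|_g^2\,dv_g$.

Eells and Sampson \cite{es} asked which homotopy classes contain a harmonic map, and proved that all of them do when the target has nonpositive curvature. For spheres this is false if $n=2$: no metric on the torus admits a harmonic map of degree one to $\Sp^2$ \cite{ew}. For $n\ge3$ the question is open. The case where $M$ is a round sphere is Problem 112 in Yau's list \cite{yau}.

Most of the known answers rely on the symmetries of the domain. Smith \cite{sm} represented $\pi_n(\Sp^n)$ for $n\le7$, and Gastel \cite{ga} represented $\pi_{k+1}(\Sp^k)$ for $k\ge3$. Very recently $\pi_n(\Sp^n)$ was settled for all $n$ by Fu, Hong and Wang \cite{fhw}, and $\pi_3(\Sp^2)$ by Guo, Magliaro, Mari and Savas-Halilaj \cite{gmms} and by Xiong \cite{xi}. On a general domain, Karpukhin and Stern \cite{ks} found nonconstant stationary solutions for $k\ge3$, which are smooth if $3\le n\le5$ and $k\ge n$. Their method does not prescribe the homotopy class and does not apply to $\Sp^2$.

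The works closest to ours allow the metric to change. Ratto \cite{ra} deformed the domain sphere, and Eells and Ferreira \cite{ef} showed that for $n\ge3$ every class becomes harmonic for \emph{some} metric conformal to $g$. Their conformal factor need not be close to $1$, and nothing is asserted about nearby metrics. Here we show that an arbitrarily small change of $g$ suffices, and that the solutions survive all further small changes. There are three obstacles.
\begin{itemize}
\item The domain has no symmetries, and the class is arbitrary.
\item For $k\ge3$ there is no nonconstant harmonic map $\R^k\to\Sp^k$ of finite energy to use as a local model.
\item The linearized operator always has a kernel.
\end{itemize}

For the first one we represent the class by a framed submanifold $\Sigma$ of codimension $k$, and look for a map which is almost constant away from $\Sigma$. There, a central projection and a conformal change of the metric make \eqref{hm} \emph{linear}.

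The second one is the main point. We construct a model of degree one for a metric on $\R^k$ which is uniformly as close as we like to the Euclidean one. It is a circle-valued vortex around a sphere $\Sp^{k-2}$, whose core is filled in a direction that turns with the point of $\Sp^{k-2}$. In the core the equation is essentially that of a pendulum without friction. A small modulation of the metric, acting over many scales, brings this pendulum from the upright position almost to rest.

For the third one we change the metric while keeping the map fixed, until only the rotations of the target remain in the kernel.

Several ingredients are classical. The ansatz of the model and the pendulum come from Smith's join construction \cite{sm}. The conversion of a weight into a conformal factor is used in \cite{ef}, and the divergence form of \eqref{hm} can be found in \cite{he}. Compactly supported corrections, subject to finitely many flux conditions, are in the spirit of Corvino's gluing \cite{co}.

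Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $n\ge3$, let $k\ge2$ and $N\ge1$, and fix a homotopy class of maps $M\to\Sp^k$. Then the space of smooth metrics on $M$ contains a subset $\mathcal U$, open and dense in the $C^0$ topology, such that for every $g\in\mathcal U$ the class contains $N$ nonconstant smooth solutions of \eqref{hm} with pairwise different energies. Moreover:
\begin{itemize}
\item[(a)] if $k=2$, then $\mathcal U$ is dense in the $C^{0,\alpha}$ topology for every $\alpha<1$;
\item[(b)] if $k=2$, $n=3$ and $M$ is orientable, then $\mathcal U$ is dense in the $C^1$ topology.
\end{itemize}
\end{theorem}

\begin{remark}
The theorem answers the question of Eells and Sampson, for all spherical targets, for metrics which are generic in the stated topologies. It does not decide the question for a prescribed metric, such as the round one. We have no control on the curvature of the approximating metrics, and we do not claim density in $C^2$.
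\end{remark}

A finite intersection of open dense sets is dense. So Yau's problem has a positive answer up to an arbitrarily small distortion of the domain.

\begin{corollary}
Let $g_0$ be the round metric of $\Sp^n$, $n\ge3$, and let $0<\delta<1$. Given finitely many elements of the groups $\pi_n(\Sp^k)$, $k\ge2$, there is a smooth metric $g$ with $(1-\delta)g_0\le g\le(1+\delta)g_0$ for which all of them have smooth harmonic representatives.
\end{corollary}

All classes can be treated at once if we complete the space of metrics.

\begin{corollary}\label{baire}
For a residual set of continuous metrics on $M$, every homotopy class of maps into every sphere $\Sp^k$, $k\ge2$, contains H\"older continuous weak solutions of \eqref{hm} with infinitely many different energies.
\end{corollary}

In Section \ref{s2} we rewrite the system and prove a gluing lemma. Section \ref{s3} deals with the linearized operator, and Section \ref{s4} with the equivariant models. Theorem \ref{main} and Corollary \ref{baire} are proved in Section \ref{s5}. The profile of the core is constructed in the Appendix.

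\section{Preliminaries and setting of the problem}\label{s2}

A \emph{conductivity} is a positive definite symmetric contravariant $2$-tensor with values in densities. A metric $g$ defines the conductivity $A=g^{-1}dv_g$. For $n\ge3$ this correspondence is a bijection, with smooth pointwise inverse $g^{-1}=(\det A)^{-1/(n-2)}A$. So we may perturb $A$ instead of $g$. Unless otherwise stated, all objects are smooth.

We say that a pair $(A,U)$, where $U$ has values in $\R^{k+1}\setminus\{0\}$, is \emph{admissible} if
\begin{equation}\label{adm}
\dv(U\wedge A\nabla U)=U\wedge\dv(A\nabla U)=0.
\end{equation}
This equation is linear in $A$, and it makes sense for symmetric tensors of any sign.

\begin{proposition}\label{conf}
If $(A,U)$ is admissible, so is $(\lambda^{-2}A,\lambda U)$ for every function $\lambda>0$. If $A$ is a conductivity, then $U/|U|$ solves \eqref{hm} for the metric with conductivity $|U|^2A$. A pair $(A,(F,1))$ is admissible if and only if $\dv(A\nabla F)=0$.
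\end{proposition}

\begin{proof}
We have $\lambda U\wedge\nabla(\lambda U)=\lambda^2U\wedge\nabla U$. For $|U|=1$, equation \eqref{adm} says that $\Delta_gU$ is normal to the sphere, which is \eqref{hm}. Finally, $(\dv(A\nabla F),0)$ is parallel to $(F,1)$ only if it vanishes.
\end{proof}

We recall Pontryagin's description of homotopy classes. Let $\Sigma\subset M$ be a closed submanifold of codimension $k$ with a framing, which identifies a tubular neighborhood with $\Sigma\times\R^k$. Its \emph{Pontryagin map} is a fixed map $\R^k\cup\{\infty\}\to\Sp^k$ of degree one on each normal fiber, and is constant elsewhere.

\begin{theorem}[\cite{mi}, Section 7]\label{pont}
This construction gives a bijection between framed cobordism classes of codimension $k$ in $M$ and homotopy classes of maps $M\to\Sp^k$.
\end{theorem}

Throughout the paper
$$F_0(x)=\frac{x}{|x|^k},\qquad x\in\R^k\setminus\{0\}.$$
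This is a diffeomorphism of $\R^k\setminus\{0\}$ with harmonic components. We fix a radial cutoff $\chi$, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$, and put $\chi_\rho(x)=\chi(x/\rho)$.

On $\Sigma\times\R^k$ we use variables $(s,x)$ and the product measure. We write $A^{ss},A^{sx},A^{xx}$ for the blocks of a tensor. For $\R^k$-valued functions $F,X$ on the shell $\mathcal S_\rho=\Sigma\times\{\rho<|x|<4\rho\}$ we set
$$F^\rho(s,x)=\rho^{k-1}F(s,\rho x),\qquad X^\rho(s,x)=\rho^{k+1}X(s,\rho x).$$
The next lemma transfers a gluing error to the conductivity.

\begin{lemma}\label{glue}
Let $\Sigma$ be a closed connected Riemannian manifold, possibly a point. Suppose that $F^\rho$ is sufficiently close to $F_0$ in $C^5(\mathcal S_1)$, that $X$ is supported in $\{2\rho\le|x|\le3\rho\}$, and that
\begin{equation}\label{mom}
\int X=0,\qquad\int F\wedge X=0.
\end{equation}
Then there is a symmetric tensor $B$, compactly supported in $\mathcal S_\rho$, such that $\dv(B\nabla F)=-X$. For $\rho\le1$,
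$$\rho|B|+\rho^2|\nabla B|\le C\|X^\rho\|_{C^3}.$$
If $\Sigma$ is a point, then $|B|\le C\|X^\rho\|_{C^3}$ for all $\rho>0$. The constants depend only on $\Sigma$ and $k$.
\end{lemma}

\begin{proof}
Let first $\rho=1$. Use $(s,y)=(s,F(s,x))$ as coordinates, transforming $X$ and $B$ as densities. We work in $\Sigma\times S$, where $S=F_0(\{3/2<|x|<7/2\})$ is connected. The support of $X$ lies in a fixed compact subset of it. We take $B^{ss}=0$, and the equation becomes
$$\dv_\Sigma B^{sa}+\partial_bB^{ab}=-X^a,\qquad a=1,\dots,k.$$
Let $\bar X(y)$ be the average of $X$ over $\Sigma$, and put $B^{sa}=\nabla_\Sigma\Delta_\Sigma^{-1}(\bar X^a-X^a)$. It remains to solve $\partial_bB^{ab}=-\bar X^a$.

By the Poincar\'e lemma with compact supports, a function of integral zero supported in a fixed compact subset of $S$ is the divergence of a field supported in another one. The field can be chosen linearly, with bounds in every $C^j$. So we write $-\bar X^a=\partial_bP^{ab}$. The second condition in \eqref{mom} gives $\int(P^{ab}-P^{ba})=0$. Hence $P^{ab}-P^{ba}=\partial_cV^{abc}$, with $V$ skew in $a,b$. We use Belinfante's symmetrization
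$$B^{ab}=P^{ab}-\tfrac12\partial_c\left(V^{abc}-V^{acb}-V^{bca}\right).$$
This tensor is symmetric. It has the same divergence as $P$, because the bracket is skew in $b,c$.

Going back to $(s,x)$ we still have $B^{ss}=0$, and $\|B\|_{C^1}\le C\|X\|_{C^3}$. For general $\rho$, let $\tilde B$ be the solution for $F^\rho,X^\rho$. Then take $B^{xx}(s,\rho x)=\tilde B^{xx}(s,x)$ and $B^{sx}(s,\rho x)=\rho^{-1}\tilde B^{sx}(s,x)$.
\end{proof}

We will always have $X=\dv(A\nabla F)$, so that $\dv((A+B)\nabla F)=0$. In this case \eqref{mom} holds if $A\nabla F$ and $F\wedge A\nabla F$ have zero flux through both boundary components of the shell. We refer to these as the \emph{two fluxes} of $F$.

\section{The linearized operator}\label{s3}

Let $u:M\to\Sp^k$ be harmonic for the conductivity $A$. On fields $Y:M\to\R^{k+1}$ with $Y\cdot u=0$, the Jacobi operator and its quadratic form are
$$\mathcal J_AY=-\big(\dv(A\nabla Y)+A(du,du)Y\big)^\top,\qquad I_A(Y)=\int_M Y\cdot\mathcal J_AY.$$
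Here $\top$ is the projection onto $u^\perp$. Both are linear in $A$. We call $u$ \emph{nondegenerate} if it is a submersion at some point and $\ker\mathcal J_A=\{Ku:K\in\mathfrak{so}(k+1)\}$.

\begin{lemma}\label{nondeg}
If $u$ is a submersion at some point, then it is harmonic and nondegenerate for conductivities arbitrarily $C^\infty$-close to $A$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the vector space of symmetric tensors $B$ such that $(B,u)$ is admissible. In a given open neighborhood of $A$ in $\mathcal B$, choose a conductivity for which the kernel has the least dimension, and call it again $A$. By upper semicontinuity, for each $B\in\mathcal B$ the dimension of $\ker\mathcal J_{A+tB}$ is constant for small $t$. Fix $Y\in\ker\mathcal J_A$.

\medskip\noindent\textbf{Step 1: the space $\mathcal V=\{\mathcal J_BY:B\in\mathcal B\}$ has finite dimension.}

Given $B$, the spectral projections provide a smooth family $Y_t\in\ker(\mathcal J_A+t\mathcal J_B)$ with $Y_0=Y$. Its derivative at $0$ satisfies $\mathcal J_A\dot Y=-\mathcal J_BY$. Pairing the equation for $Y_t$ with $Y$ gives $\int Y_t\cdot\mathcal J_BY=0$. Differentiating this identity, we find $I_A(\dot Y)=0$.

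Any other solution of $\mathcal J_AZ=-\mathcal J_BY$ differs from $\dot Y$ by an element of the kernel. So $I_A$ vanishes on the whole vector space $\mathcal J_A^{-1}(\mathcal V)$, which is mapped onto $\mathcal V$. Since $I_A$ is positive definite on a subspace of finite codimension, this space has finite dimension.

\medskip\noindent\textbf{Step 2: $Y$ is a rotation field.}

After a rotation, $w=u_{k+1}$ is positive near a point where $u$ is a submersion. There we write $u=w\,(y,1)$ and complete $y$ to coordinates $(s,y)$, with no $s$ if $k=n$. Take infinitely many disjoint coordinate cubes. By Step 1, one of them has the property that $\mathcal J_BY=0$ for all $B\in\mathcal B$ supported in it. Let $\eta$ be a test function on this cube.

The tensor $B=\eta\sum_i\partial_{s_i}\otimes\partial_{s_i}$ belongs to $\mathcal B$, and $0=I_B(Y)=\int\eta|\partial_sY|^2$. So $Z=Y/w$ depends only on $y$.

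Now denote derivatives in $y$ by subscripts. For $i\ne j$ define $B$ by
$$w^2B=\eta_{jj}\,\partial_i\otimes\partial_i+\eta_{ii}\,\partial_j\otimes\partial_j-\eta_{ij}(\partial_i\otimes\partial_j+\partial_j\otimes\partial_i).$$
Then $\dv(w^2B\nabla y)=0$, so $B\in\mathcal B$ by Proposition \ref{conf}. Since $\dv(B\nabla w)+B(du,du)w=0$, we obtain
$$0=-w\,\mathcal J_BY=\big(\dv(w^2B\nabla Z)\big)^\top=\big(\eta_{jj}Z_{ii}+\eta_{ii}Z_{jj}-2\eta_{ij}Z_{ij}\big)^\top.$$
As $\eta$ is arbitrary, $Z_{ij}=\kappa_{ij}\,(y,1)$ for all $i,j$, with scalar functions $\kappa_{ij}$. For $l\ne j$ the vectors $e_l,e_j,(y,1)$ are independent, so $Z_{ijl}=Z_{ilj}$ forces $\kappa_{ij}=0$.

Thus $Z$ is affine, that is, $Y=Ku$ on the cube for a constant matrix $K$. This matrix is skew because $Y\cdot u=0$ and the image of the cube is open. By unique continuation \cite{ar}, the Jacobi field $Y-Ku$ vanishes on $M$.
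\end{proof}

\begin{lemma}\label{open}
Let $u$ be harmonic and nondegenerate for $A$, and let $n<p<\infty$. Every continuous conductivity $A'$ which is $C^0$-close to $A$ admits a weakly harmonic map $u'$, with $u'\to u$ in $W^{1,p}$ as $A'\to A$. In particular $u'$ is homotopic to $u$, and its energy tends to that of $u$. If $A'$ is smooth, so is $u'$.
\end{lemma}

\begin{proof}
Let $Y\in W^{1,p}$ be a section of $u^\perp$ which is $L^2$-orthogonal to $\ker\mathcal J_A$. Put $u_Y=(u+Y)/|u+Y|$, and let $\Pi_Y$ be the projection onto $u_Y^\perp$. For $K\in\mathfrak{so}(k+1)$ consider the functional
$$\Psi(A',Y,K):Z\longmapsto\int_MA'\big(du_Y,d(\Pi_YZ)\big)-\int_MKu_Y\cdot Z\,dv_g$$
on the $W^{1,p'}$ sections of $u^\perp$, where $1/p+1/p'=1$.

Since $p>n$, the space $W^{1,p}$ is an algebra which acts boundedly on $W^{1,p'}$. So $\Psi$ is a smooth map of $(A',Y,K)$, with $A'\in C^0$. Its derivative in $(Y,K)$ at $(A,0,0)$ is $(Y,K)\mapsto\mathcal J_AY-Ku\,dv_g$. This is an isomorphism by the $L^p$ theory and nondegeneracy.

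The implicit function theorem gives a zero of $\Psi$ for each $A'$ near $A$. Choose $Z$ with $\Pi_YZ=Ku_Y$. The first integral vanishes because $K$ is skew, so $Ku_Y=0$ and $u'=u_Y$ is weakly harmonic. For smooth $A'$, smoothness follows by bootstrap from $p>n$.
\end{proof}

\section{The role of equivariant models}\label{s4}

In this section we fill the singularity of $(F_0,1)$. The \emph{degree} of $U$ means that of $U/|U|$ on $\R^k\cup\{\infty\}$. In the plane we use polar coordinates $r=e^t,\theta$ and the conductivities
\begin{equation}\label{abeta}
a_\beta=\partial_r\otimes\partial_r+\beta r^{-2}\partial_\theta\otimes\partial_\theta,\qquad r^2\dv(a_\beta\nabla\phi)=\phi_{tt}+\beta\phi_{\theta\theta},
\end{equation}
where $\beta=\beta(t)$. Dots denote derivatives in $t$. The case $k=2$ is explicit.

\begin{proposition}\label{model2}
Fix $\rho>0$. For small $\e>0$ there are admissible pairs $(A_\e,U_\e)$ on $\R^2$, of degree $\pm1$, which equal $(I,(2\e F_0,1))$ for $|x|\ge3\rho$. As $\e\to0$, we have $A_\e\to I$ and $|U_\e|\to1$ in $C^\infty$, and the energy of $U_\e/|U_\e|$ tends to $4\pi$.
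\end{proposition}

\begin{proof}
Put
$$U_\e=\frac{(2\e x,\ r^2-\e^2\chi_\rho)}{r^2+\e^2\chi_\rho}=\big(fe^{i\theta},\Gamma\big).$$
For $r\le2\rho$ this is an inverse stereographic projection. So $(I,U_\e)$ is admissible for $r\le2\rho$ and for $r\ge3\rho$. In between, take $A_\e=a_\beta$ with $\beta=\ddot f/f-\ddot\Gamma/\Gamma$, which makes the pair admissible. On this annulus $f/(2\e)\to e^{-t}$ and $\Gamma\to1$ smoothly, hence $\beta\to1$ smoothly.
\end{proof}

The next proposition is the crucial step.

\begin{proposition}\label{model}
Let $k\ge3$ and $\delta>0$. There is an admissible pair $(A_*,U_*)$ on $\R^k$, of degree $\pm1$, such that
$$|A_*-I|\le\delta,\qquad\big||U_*|-1\big|\le\delta.$$
Outside a ball it equals $(I,(LF_0,1))$, where $L$ is an invertible matrix.
\end{proposition}

\begin{proof}
It suffices to obtain the bounds with $C\delta$ in place of $\delta$, where $\delta$ is small and $C$ depends only on $k$. Write $x=(x_1,x')$ and $x'=\varrho\omega$, with $\omega\in\Sp^{k-2}$ and $(x_1,\varrho)$ in the half-plane $\mathbb H=\{\varrho>0\}$.

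Relative to $dx_1\,d\varrho\,d\omega$, we use conductivities which are the direct sum of a conductivity $a$ on $\mathbb H$ and of $m/(k-2)$ times the inverse metric of $\Sp^{k-2}$. The Euclidean one has $a=\varrho^{k-2}I$ and $m=(k-2)\varrho^{k-4}$. We will change $a$ and $m$ only on compact subsets of $\mathbb H$, by relative amounts $O(\delta)$.

Let $v$ be complex, $b$ real and $\tau$ constant. A nowhere vanishing map
\begin{equation}\label{ansatz}
U=(\operatorname{Im}v,\ \tau b\,\omega,\ \operatorname{Re}v)
\end{equation}
gives an admissible pair if, for some real function $q$,
\begin{equation}\label{red}
\dv(a\nabla v)+qv=0,\qquad\mathcal Lb:=\dv(a\nabla b)+(q-m)b=0.
\end{equation}

\medskip\noindent\textbf{Step 1: the vortex.}

Near $z_0=(0,1)$ change the scalar factor of $a$, keeping it even in $x_1$, so that $a=I$ in a smaller neighborhood. On $\{x_1>0\}\subset\R^k$, let $\vartheta$ be the bounded function which is harmonic for this conductivity, tends to $0$ at infinity, and has boundary values $\pi$ for $\varrho<1$ and $0$ for $\varrho>1$. Extend $v=e^{i\vartheta}$ by $v(-x_1,x')=\overline{v(x_1,x')}$.

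By reflection, $v$ is smooth away from the sphere $\{z_0\}\times\Sp^{k-2}$. It solves the first equation in \eqref{red} with $q=a(d\vartheta,d\vartheta)$. Near infinity $\vartheta$ is harmonic, odd in $x_1$ and positive for $x_1>0$. The Kelvin transform and Hopf's lemma give
\begin{equation}\label{c1}
\vartheta=c_1x_1|x|^{-k}+O(|x|^{-k}),\qquad c_1>0.
\end{equation}

Again by reflection, $\vartheta-\arg(\varrho-1+ix_1)$ is smooth and harmonic near $z_0$. So there is a conformal coordinate $re^{i\theta}$ centered at $z_0$ in which $v=e^{i\theta}$. In this coordinate $a=I$ and $q=r^{-2}$, where $q$ and $m$ transform as densities. Change $m$ so that it equals a constant $m_0>0$ near $z_0$.

After scaling the coordinate, all this holds in a neighborhood of the closure of $D=\{r<1\}$. There $\mathcal Lb=0$ reads
\begin{equation}\label{disc}
b_{tt}+b_{\theta\theta}+(1-m_0e^{2t})b=0.
\end{equation}

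\medskip\noindent\textbf{Step 2: the function $b$ outside the core.}

For $l\ne0$, the $l$-th Fourier mode of \eqref{disc} has the positive increasing solution $I_\nu(\sqrt{m_0}\,e^t)$, where $I_\nu$ is the modified Bessel function and $\nu=\sqrt{l^2-1}$. Let $\lambda_l$ be its logarithmic derivative at $t=0$, so that $0\le\lambda_l\le C_0|l|$ for some $C_0$. Put $\lambda_0=0$ and $\Lambda e^{il\theta}=\lambda_le^{il\theta}$.

Let $\Omega=\mathbb H\setminus\overline D$. Let $\mathcal H$ be the Hilbert space of functions with $\int_\Omega a(db,db)+mb^2<\infty$, and let $\mathcal H_0$ consist of those with mean zero on $\partial D$. Define
$$Q(b,\phi)=\int_\Omega\big(a(db,d\phi)+(m-q)b\phi\big)+\int_{\partial D}\phi\,\Lambda b\,d\theta.$$
The term containing $q$ is compact, because $q/m$ is bounded and tends to $0$ on the axis $\varrho=0$ and at infinity. So $Q$ defines a Fredholm operator $\mathcal H\to\mathcal H^*$ of index $0$, and one $\mathcal H\to\mathcal H_0^*$ of index $1$. Hence there is $b\ne0$ such that
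\begin{equation}\label{weak}
Q(b,\phi)=0\qquad\text{for all }\phi\in\mathcal H_0.
\end{equation}
This means that $\mathcal Lb=0$ in $\Omega$ and that $b_t-\Lambda b$ is constant on $\partial D$. The map $b\omega$ is smooth across the axis, which has zero capacity.

Suppose that $\psi\in\mathcal H$ solves $\mathcal L\psi=0$ near infinity. By \eqref{c1}, the Kelvin transform of $\psi\omega$ is an $H^1$ solution of a Schr\"odinger equation with bounded potential. So it is $C^{1,1/2}$, and by equivariance
\begin{equation}\label{c2}
\psi\omega=c_2(\psi)\,x'|x|^{-k}+O(|x|^{1/2-k}).
\end{equation}
Both \eqref{c1} and \eqref{c2} can be differentiated, by interior estimates.

Fix a disc $O\Subset\Omega$ on whose closure $b\ne0$. Let $\xi=(1-\chi_R)\varrho$, with $R$ so large that $\xi$ vanishes near $\overline D\cup\overline O$. The functional $\ell(\psi)=\int_\Omega\psi\,\mathcal L\xi$ is continuous on $\mathcal H$, since $\mathcal L\xi=q\varrho$ near infinity. If $\mathcal L\psi=0$ on the support of $\xi$, Green's formula shows that $\ell(\psi)$ is a fixed nonzero multiple of $c_2(\psi)$.

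We claim that the operator
$$\mathcal P:\mathcal H_0\times C_c^\infty(O)\to\mathcal H^*\times\R,\qquad\mathcal P(\psi,\sigma)=\big(Q(\psi,\cdot)+\sigma,\ \ell(\psi)\big),$$
is onto. Its range contains a closed subspace of finite codimension, so it is closed. Let $(\phi,\kappa)\in\mathcal H\times\R$ annihilate it. Then $\phi=0$ on $O$ and $\mathcal L(\phi-\kappa\xi)=0$ in $\Omega$. Unique continuation gives $\phi=\kappa\xi$. As $\xi\notin\mathcal H$, we get $\kappa=0$ and $\phi=0$, which proves the claim.

Correcting a function with mean $1$ on $\partial D$ by means of the claim, we find $b_1\in\mathcal H$ and $\sigma_1\in C_c^\infty(O)$ such that $b_1$ has mean $1$, $\ell(b_1)=1$ and $Q(b_1,\cdot)+\sigma_1=0$. For a suitable small number $\eta$, replace
$$b\ \text{ by }\ b+\eta b_1,\qquad m\ \text{ by }\ m+\frac{\eta\sigma_1}{b+\eta b_1}.$$
Then \eqref{weak} still holds and $b\ne0$ on $\overline O$. In addition, $\ell(b)\ne0$ and $b$ has nonzero mean on $\partial D$.

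The claim remains true for the new $m$, with the same proof. A finite dimensional space of functions $\sigma$ is enough to make $\mathcal P$ onto. We fix such a space and a bounded right inverse.

\medskip\noindent\textbf{Step 3: the core.}

Let $\gamma\not\equiv0$ be the radial solution of \eqref{disc} whose Cauchy data at $t=0$ are the means of those of $b$. We apply Lemma \ref{core} in the Appendix. It gives an arbitrarily small $\tau>0$ and, for arbitrarily negative $T$, functions $f,\Gamma,\beta,W$. In $D$ we redefine
$$a=a_\beta,\qquad q=r^{-2}W,\qquad v=fe^{i\theta}.$$
These are smooth at $z_0$ and unchanged for $t\ge T$. By \eqref{abeta} and \eqref{ode}, the functions $v$ and $\Gamma/\tau$ solve \eqref{red} in $D$.

For $l\ne0$, write the regular solution of the $l$-th mode of $\mathcal Lb=0$ as $fw_l$, with $w_l>0$ near $r=0$. Then
$$\frac d{dt}\big(f^2\dot w_l\big)=f^2\big(\beta(l^2-1)+m_0e^{2t}\big)w_l,\qquad f^2\dot w_l\to0\quad\text{as }t\to-\infty.$$
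So $w_l$ is positive and increasing. Hence any boundary datum of mean zero extends to a solution in $D$ whose Fourier coefficients satisfy
\begin{equation}\label{modes}
|\hat b_l(t)|\le f(t)|\hat b_l(0)|\le2|\hat b_l(0)|.
\end{equation}

Let $\lambda_l^T=\dot w_l(0)/w_l(0)$, and define $\Lambda_T,Q_T,\mathcal P_T$ using these numbers in place of $\lambda_l$. Both $\lambda_l$ and $\lambda_l^T$ are values at $0$ of nonnegative solutions on $[T,0]$ of
$$\dot\lambda=l^2-1+m_0e^{2t}-\lambda^2.$$
The absolute difference $d$ of two such solutions satisfies $\dot d\le-d^2$. Therefore $|\lambda_l^T-\lambda_l|\le1/|T|$.

It follows that $\|\mathcal P_T-\mathcal P\|=O(1/|T|)$, uniformly in $\tau$. For large $|T|$ we can thus solve
$$\mathcal P_T(\psi_T,\sigma_T)=\big((Q-Q_T)(b,\cdot),\,0\big),\qquad\|(\psi_T,\sigma_T)\|=O(1/|T|).$$
The function $b_T=b+\psi_T$ satisfies $\mathcal Lb_T=\sigma_T$ in $\Omega$ and $c_2(b_T)=c_2(b)\ne0$. On $\partial D$ it has mean $\gamma(0)$, and $\partial_tb_T-\Lambda_Tb_T=\dot\gamma(0)$.

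Extend $b_T$ to $D$ by $\Gamma/\tau$ in the mode $0$ and by the regular solutions in the other modes. The Cauchy data match on $\partial D$, so the extension is a weak solution, hence a smooth one. Since $\psi_T\to0$ uniformly on $\overline O$, the small change $m\mapsto m+\sigma_T/b_T$ removes the source. Now $v$ and $b_T$ solve \eqref{red} everywhere.

Elliptic estimates bound $b_T$ in $L^\infty(\Omega)$ and in $C^2(\partial D)$; the $L^2$ bound needed on the inner side of $\partial D$ comes from \eqref{modes}. Summing \eqref{modes} over $l\neq0$, we obtain
$$|b_T|\le C_1\ \text{ in }\Omega,\qquad|b_T-\Gamma/\tau|\le C_1\ \text{ in }D,$$
with $C_1$ independent of $\tau$ and of large $|T|$. Choose $\tau\le\delta/C_1$, and then $T$. The map \eqref{ansatz}, with $b_T$ in place of $b$, satisfies $|U|=1+O(\delta)$.

The function $v$ vanishes only at $z_0$, where $dv$ is invertible. Hence a point $(0,\omega_0,0)\in\Sp^k$ has exactly one preimage under $U/|U|$, and this preimage is regular. So the degree is $\pm1$.

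\medskip\noindent\textbf{Step 4: the behavior at infinity.}

Apply Proposition \ref{conf} with a function $\lambda$ which is uniformly close to $1$ and equals $1/\cos\vartheta$ near infinity. There the pair becomes $(\cos^2\vartheta\,I,(LF,1))$, where by \eqref{c1} and \eqref{c2}
$$L=\operatorname{diag}\big(c_1,\tau c_2(b),\dots,\tau c_2(b)\big),\qquad F=F_0+O(|x|^{1/2-k}).$$
We have $\dv(\cos^2\vartheta\,\nabla F)=0$. The two fluxes of $F$ through large spheres are independent of the radius and tend to zero, so they vanish. The same is true for $F_0$.

For large $\rho$, use $\chi_\rho$ to interpolate from $(\cos^2\vartheta\,I,F)$ inside to $(I,F_0)$ outside. The error $X$ satisfies \eqref{mom} and $\|X^\rho\|_{C^3}=O(\rho^{-1/2})$. Lemma \ref{glue}, with $\Sigma$ a point, removes it by a change of the conductivity of size $O(\rho^{-1/2})$. The degree is not affected.
\end{proof}

\section{Proof of the main theorem}\label{s5}

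Let $\Sigma\subset M$ be a nonempty closed framed submanifold of codimension $k$, with components $\Sigma_j$ and mean curvature vector $H$. We give $\Sigma$ the metric induced by $g$.

We say that a conductivity is \emph{normal}, in tubular coordinates $(s,x)$, if near $\Sigma$
$$A^{xx}=I,\qquad A^{sx}=0\ \text{ if }k\ge3,\qquad A^{sx}=\Xi\otimes\partial_\theta\ \text{ if }k=2,$$
where $\Xi$ is a divergence free vector field on $\Sigma$. There is no condition on $A^{ss}$. If we replace the block $A^{xx}$ of a normal conductivity by any matrix $A_1(x)$, then
\begin{equation}\label{sep}
\dv(A\nabla\phi)=\dv_x(A_1\nabla_x\phi)\qquad\text{for all }\phi=\phi(x).
\end{equation}
In particular $F_0$ is harmonic for a normal conductivity, and its two fluxes vanish.

\begin{lemma}\label{dipole}
Arbitrarily $C^0$-close to $g^{-1}dv_g$ there is a conductivity $A$ with the following properties. It is normal in tubular coordinates which induce the given framing up to homotopy, and there is $F:M\setminus\Sigma\to\R^k$ with
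$$\dv(A\nabla F)=0,\qquad F=F_0(x)\ \text{ near }\Sigma.$$
If $k=2$, the approximation holds in $C^{0,\alpha}$ for any given $\alpha<1$. Moreover, for any $\delta>0$, the $C^1$ distance can be made smaller than $C\max|H|+\delta$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a normal conductivity.}

Take the framing orthonormal and use Fermi coordinates, with $r=|x|$. Then
$$A^{xx}=(1-\langle H,x\rangle)I+O(r^2),\qquad A^{sx}=O(r).$$
If $k=2$, more precisely $A^{sx}=\Xi\otimes\partial_\theta+O(r^2)$, where $-\Xi$ is dual to the connection form of the framing. Rotating the framing by a real valued angle adds a gradient to $\Xi$. So we may assume that $\dv_\Sigma\Xi=0$.

Let $A_0$ be the normal conductivity with the same block $A^{ss}$, and replace $A$ by $A-\chi_\rho(A-A_0)$. The change is $O(\rho)$ in $C^0$. If $k=2$, it is at most $C\max|H|+O(\rho)$ in $C^1$, and hence $O(\rho^{1-\alpha})$ in $C^{0,\alpha}$. We fix such a conductivity $A$. The remaining changes will be arbitrarily small in $C^0$, and in $C^1$ if $k=2$.

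\medskip\noindent\textbf{Step 2: balancing the fluxes.}

Cut off $F_0$ inside the tube around $\Sigma_j$. By \eqref{sep}, the resulting error extends smoothly to $M$ and has integral zero. Solving a Poisson equation on $M$, we find $F_j$ such that $\dv(A\nabla F_j)=0$ on $M\setminus\Sigma_j$ and $F_j-F_0$ is smooth near $\Sigma_j$.

For two $\R^k$-valued solutions $F,G$ on $M\setminus\Sigma$, let $\Phi_j(F,G)$ be the matrix of the fluxes of $F^aA\nabla G^b-G^bA\nabla F^a$ around $\Sigma_j$. We have
$$\Phi_j(G,F)=-\Phi_j(F,G)^{\mathsf T},\qquad\sum_j\Phi_j(F,G)=0,\qquad\Phi_j(F_i,F_l)=0\ \text{ if }i,l\ne j.$$
Therefore $\Phi_j(F_j,F_j)=0$, and the matrices $C_{ji}=\Phi_j(F_j,F_i)$ satisfy $C_{ji}=C_{ij}^{\mathsf T}$.

For $R_i\in SO(k)$ put $F=\sum_iR_iF_i$. Then
$$\Phi_j(F,F)=M_j-M_j^{\mathsf T},\qquad M_j=\sum_{i\ne j}R_jC_{ji}R_i^{\mathsf T}.$$
Choose the $R_i$ which maximize $\sum_j\operatorname{tr}M_j$. Varying $R_j$ gives $\operatorname{tr}(KM_j)=0$ for all skew $K$, so $\Phi_j(F,F)=0$.

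Rotate the coordinate $x$ near $\Sigma_j$ by $R_j$. Then $F=F_0+h$ near $\Sigma$, with $h$ smooth and $\dv(A\nabla h)=0$. So both fluxes of $F$ vanish around every component.

\medskip\noindent\textbf{Step 3: removing $h$ when $k\ge3$.}

Near $\Sigma$ replace $F$ by $F_0+(1-\chi_\rho)h$, with a new small $\rho$. On each component, the error satisfies \eqref{mom} and $\|X^\rho\|_{C^3}=O(\rho^{k-1})$. Lemma \ref{glue} removes it with $|B|=O(\rho^{k-2})$, which tends to zero.

\medskip\noindent\textbf{Step 4: removing $h$ when $k=2$.}

In complex notation $F_0=1/\bar z$. In the smooth coordinate $\zeta=z/(1+z\bar h)$ we have exactly $F=F_0(\zeta)$. Moreover $\zeta-z$, $\partial_{\bar z}\zeta$ and $\partial_s\zeta$ are $O(r^2)$. The identity block is invariant under conformal changes of a planar coordinate. So, in the coordinates $(s,\zeta)$, we have $A=A_0+O(r^2)$ with $A_0$ normal.

Put $A_\rho=A-\chi_\rho(A-A_0)$, which is $O(\rho)$-close to $A$ in $C^1$. The error $X=\dv(A_\rho\nabla F)$ satisfies \eqref{mom} and $\|X^\rho\|_{C^3}=O(\rho^2)$. Lemma \ref{glue} gives $B_\rho$, supported in $\mathcal S_\rho$ and bounded in $C^1$ independently of $\rho$, such that $F$ is harmonic for $A_\rho+B_\rho$.

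The map $F$ does not depend on $\rho$, and the equation is linear in the conductivity. So we may take the average of $A_\rho+B_\rho$ over $\rho=4^{-i}\rho_0$, $i=1,\dots,J$. The average is normal, and $F$ is harmonic for it. Since the shells are disjoint, its $C^1$ distance from $A$ is $O(\rho_0+1/J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k>n$ there is only the trivial class, and we compose the solutions for $k=n$ with the equatorial inclusion $\Sp^n\subset\Sp^k$. So let $2\le k\le n$. Consider the $C^0$ topology, or one of the finer topologies in (a) and (b). We first prove the following statement.
\begin{itemize}
\item[$(*)$] Let $\mathcal K\subset(0,\infty)$ be compact. Every neighborhood of a smooth metric $g$ contains a metric with a nondegenerate harmonic map in the given class, whose energy is not in $\mathcal K$.
\end{itemize}

By Theorem \ref{pont} the class is represented by a framed submanifold $\Sigma$. Adding null-cobordant components, we may assume that $\Sigma$ is nonempty and has arbitrarily large volume.

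In case (b) we also want $\max|H|$ to be arbitrarily small. If $[\Sigma]\ne0$ in $H_1(M;\mathbb Z)$, represent it by a closed geodesic, minimizing length in a free homotopy class. In every case add a high iterate of some closed geodesic, which exists by the Lusternik--Fet theorem, together with its reverse. A small generic perturbation turns these curves into a long embedded link $\Sigma'$, homologous to $\Sigma$ and with arbitrarily small curvature.

The two links cobound a connected oriented surface in $M\times[0,1]$. Its normal bundle is oriented, and the framing of $\Sigma$ extends over it because $\Sigma'\ne\emptyset$. So $\Sigma'$, with the induced framing, represents the same class, and we use it in place of $\Sigma$.

Now take $A$ and $F$ from Lemma \ref{dipole}. Fix $\rho$ such that $A$ is normal and $F=F_0$ for $|x|<4\rho$. After a reflection of the first coordinate of the target, we may assume that the models of Section \ref{s4} have degree $+1$.

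If $k\ge3$, for small $\e$ we replace $A^{xx}$ by $A_*(x/\e)$ in this tube, and we set
$$U=U_*(x/\e)\ \text{ in the tube},\qquad U=(\e^{k-1}LF,1)\ \text{ outside}.$$
If $k=2$, we use in the same way the pair $(A_\e,U_\e)$ in the tube, and $U=(2\e F,1)$ outside, up to the reflection just mentioned.

In both cases the definitions agree for $3\rho<|x|<4\rho$. By \eqref{sep} and Proposition \ref{conf} we obtain an admissible pair $(\tilde A,U)$ on $M$. Hence $u=U/|U|$ is a smooth harmonic map for the conductivity $|U|^2\tilde A$. For $k\ge3$ this conductivity is $O(\delta)$-close to $A$ in $C^0$ when $\e$ is small. For $k=2$ it tends to $A$ in $C^\infty$.

The map $u$ is given by a model of degree one on each normal disc, and it takes values in the open upper hemisphere away from $\{|x|<3\rho\}$. So it is homotopic to the Pontryagin map of $\Sigma$. It is a submersion for $3\rho<|x|<4\rho$.

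As $\e\to0$, its energy is $O(\e^{k-2})$ if $k\ge3$, and tends to $4\pi\operatorname{vol}(\Sigma)$ if $k=2$. In either case we can keep the energy outside $\mathcal K$. Lemma \ref{nondeg} now gives $(*)$.

Let $\mathcal O$ be a nonempty open set of metrics in the chosen topology. We claim that it contains a metric with a $C^0$ neighborhood on which the class has $N$ solutions, with energies in $N$ disjoint compact subintervals of $(0,\infty)$.

This is trivial for $N=0$. Given such a neighborhood for $N-1$, apply $(*)$ inside its intersection with $\mathcal O$, taking for $\mathcal K$ the union of the $N-1$ intervals. By Lemma \ref{open} the new solution persists on a smaller $C^0$ neighborhood, with energy in a compact interval disjoint from $\mathcal K$. This proves the claim. The theorem follows, with $\mathcal U$ the $C^0$ interior of the set of metrics which have $N$ solutions as in the statement.
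\end{proof}

\begin{proof}[Proof of Corollary \ref{baire}]
Lemma \ref{open} allows continuous conductivities, and smooth metrics are dense among continuous ones. So the last argument gives, for each $k$, each class and each $N$, an open dense set of continuous metrics with $N$ solutions of different energies. These solutions lie in $W^{1,p}$ with $p>n$. There are countably many classes, and Baire's theorem applies.
\end{proof}

\appendix

\section{Appendix. The profile of the core}

Here we construct the radial functions used in Step 3 of Proposition \ref{model}.

\begin{lemma}\label{core}
Let $m_0>0$ and $0<\delta<1$, and let $\gamma\not\equiv0$ solve $\ddot\gamma+(1-m_0e^{2t})\gamma=0$ on $(-\infty,0]$. There are arbitrarily small $\tau>0$ with the following property. For arbitrarily negative $T$ there are smooth functions $f>0$, $\Gamma$, $\beta$, $W$ on $(-\infty,0]$ such that
\begin{equation}\label{ode}
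\ddot f+(W-\beta)f=0,\qquad\ddot\Gamma+(W-m_0e^{2t})\Gamma=0,
\end{equation}
and
\begin{itemize}
\item $|\beta-1|\le\delta$ and $|f^2+\Gamma^2-1|\le\delta$;
\item $(f,\Gamma,\beta,W)=(1,\tau\gamma,1,1)$ for $t\ge T$;
\item near $r=e^t=0$ we have $\beta=1$, and $f/r$, $\Gamma$, $W/r^2$ are smooth functions of $r^2$, with $f/r>0$ at $r=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\varphi$ solves the pendulum equation $\ddot\varphi+\beta\sin\varphi\cos\varphi=0$, then
\begin{equation}\label{pend}
f=\cos\varphi,\qquad\Gamma=\sin\varphi,\qquad W=\dot\varphi^2+\beta\cos^2\varphi
\end{equation}
solve \eqref{ode} with $m_0=0$. For $t\le0$ take $\beta=1$ and the separatrix
$$\cos\varphi=\frac{2r}{1+r^2},\qquad\sin\varphi=\frac{1-r^2}{1+r^2},$$
which has the required behavior at $r=0$. Continue it to $t>0$ with the feedback
$$\beta=1+\delta\,\eta(t)\,\dot\varphi\sin\varphi\cos\varphi.$$
Here $0\le\eta\le1$ is smooth, zero for $t\le0$, positive for $t>0$ and equal to $1$ for $t\ge1$.

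The energy $\mathcal E=\dot\varphi^2+\sin^2\varphi$ equals $1$ for $t\le0$, and
$$\dot{\mathcal E}=-2\delta\eta\,(\dot\varphi\sin\varphi\cos\varphi)^2.$$
So $0<\mathcal E<1$ for $t>0$, where positivity follows from uniqueness for the Cauchy problem. In particular $|\varphi|<\pi/2$ and $|\beta-1|\le\delta$. In this region the only orbit along which $\mathcal E$ is constant is $\varphi=0$. LaSalle's invariance principle gives $\mathcal E\to0$, and hence $\beta\to1$.

Consequently, on late intervals of bounded length, the normalized function $\varphi$ approaches a solution of $\ddot\varphi+\varphi=0$. We can thus choose $t_*$ arbitrarily large so that on $[t_*,t_*+1]$ the pair
$$\big(\cos\varphi,\ \mathcal E(t_*)^{-1/2}\sin\varphi\big)$$
is as close as we wish to $(1,\cos(t-t_*))$ in $C^2$. On the other hand, $e^{2t}$ is integrable at $-\infty$. So $\gamma=c\cos(t-t_0)+o(1)$ in $C^2$ as $t\to-\infty$, for some $c>0$ and $t_0$. Set $\tau=\mathcal E(t_*)^{1/2}/c$.

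Take $T\in t_0+1+2\pi\mathbb Z$, and translate the functions \eqref{pend} and $\beta$ so that $t_*$ is moved to $T-1$. Keep $f,\beta,W$. Replace $\Gamma$ by the solution of the second equation in \eqref{ode}, now with the given $m_0$, which is regular at $r=0$ and equals $1$ there.

Before the translation, this is a regular radial initial value problem on a fixed disc, whose potential is perturbed by $O(e^{2T})$. So the change in $\Gamma$ tends to zero in $C^2((-\infty,T])$ as $T\to-\infty$.

On $[T-1,T]$ both $(f,\Gamma/(c\tau))$ and $(1,\gamma/c)$ are now $C^2$-close to $(1,\cos(t-T+1))$, and this cosine is larger than $1/2$. On this interval we pass from $(f,\Gamma)$ to $(1,\tau\gamma)$ with a fixed cutoff, and we define
$$W=m_0e^{2t}-\frac{\ddot\Gamma}{\Gamma},\qquad\beta=W+\frac{\ddot f}{f}.$$
Then \eqref{ode} holds everywhere. If $t_*$, and then $|T|$, are large enough, both $\beta$ and $f^2+\Gamma^2$ are within $\delta$ of $1$.
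\end{proof}

\end{document}
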